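\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mb}{\overline{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\Count}{\textup{\texttt{Count}}}
\newcommand{\CountPair}{\textup{\texttt{Count-Pair}}}
\newcommand{\Color}{\textup{\texttt{Color}}}
\newcommand{\Sample}{\textup{\texttt{Sample}}}
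\newcommand{\Guess}{\textup{\texttt{Guess}}}
\newcommand{\Dense}{\textup{\texttt{Dense}}}

\title{Optimal edge estimation with independent set queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many independent set queries are needed to estimate the number $m$ of edges of an $n$-vertex graph to within $1\pm\eps$. For $m\le\frac12\binom n2$ and $1/\sqrt m\le\eps\le1/2$ the answer is
\[
\Theta\left(\min\left\{\sqrt m,\ \frac{n}{\eps^2\sqrt m}\right\}+\frac1{\eps^2}\right).
\]
Chen, Levi and Waingarten had found the complexity up to a factor of $\poly(\log n,1/\eps)$. We also give matching upper and lower bounds for every larger $m$ and every smaller $\eps$, down to exact counting, which takes $\Theta(m\log(2\min\{m,n^2/m\}))$ queries. The algorithm is not told $m$, and the lower bound holds for each value of $m$ separately.
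\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

We consider the task of approximating the number of edges $m$ of a simple graph $G=([n],E)$ that can be inspected only through an oracle. The first oracles to be studied were local. For constant $\eps$, Feige~\cite{F06} obtained a $(2+\eps)$-approximation from $O(n/\sqrt m)$ degree queries. Goldreich and Ron~\cite{GR08} improved the ratio to $1+\eps$, at a polylogarithmic extra cost, by also using neighbor queries.

Beame, Har-Peled, Natarajan Ramamoorthy, Rashtchian and Sinha~\cite{BHRRS20} proposed the non-local \emph{independent set oracle}, which reports whether a chosen set of vertices spans an edge. They gave a $(1\pm\eps)$-approximation with $\min\{\sqrt m,n^2/m\}\cdot\poly(\log n,1/\eps)$ queries. Chen, Levi and Waingarten~\cite{CLW20} reduced this to $\min\{\sqrt m,n/\sqrt m\}\cdot\poly(\log n,1/\eps)$ and proved a lower bound of $\min\{\sqrt m,n/\sqrt m\}/\poly(\log n)$.

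Several later papers are close to ours. Dell, Lapinskas and Meeks~\cite{DLM24} treated hypergraphs. For graphs, in the worst case over $m$, their results give an upper bound of $O(\eps^{-2}\sqrt n\log^5n)$ and a lower bound of $\Omega(\sqrt n)$. Adar, Hotam and Levi~\cite{AHL26} allowed degree and neighbor queries in addition to independent set queries. In that stronger model they proved the bounds $O(\eps^{-5/2}\log n\cdot\min\{\sqrt m,(n/\sqrt m)^{1/2}\})$ and $\Omega(\min\{\sqrt m,(n/(\eps\sqrt m))^{1/2}\})$. Adar and Levi~\cite{AL26} showed that \emph{sampling} an almost uniform edge takes $\Omega(\min\{\sqrt m,n/\sqrt m\})$ independent set queries, and matched this up to polylogarithmic factors. These works leave open whether edge estimation with independent set queries needs any logarithmic factor, and how its cost depends on $\eps$.

The problem is a relative of group testing, where a \emph{subset query} $T$ reveals whether $T$ meets a hidden set of $d$ defective items. Estimation of $d$ is studied in~\cite{RT16,FJOPS16,BBHHKS18}. To determine $d$ exactly with error probability $\delta$, $O(d\log(d/\delta))$ queries suffice~\cite{C11,BH20}. The lower bound of~\cite{BH20} is $\Omega(d\log(1/\delta))$ for large universes, which leaves a gap of $\log d$ when $\delta$ is constant.

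\subsection{Our results}

Write $N=\binom n2$. We call $\widetilde m$ an \emph{$\eps$-approximation} of $m$ if $|\widetilde m-m|\le\eps m$. We allow $\eps=0$ and read $1/\eps$ as $\infty$ in that case. Let
\[
Q_1=\min\left\{\sqrt m,\frac n{\eps^2\sqrt m}\right\},\qquad
K=\min\left\{\frac1{\eps^2m},\ m,\ \frac{n^2}m\right\},\qquad
Q_2=m\log(1+K),
\]
and define
\[
Q(n,m,\eps)=\begin{cases}
Q_1+Q_2&\text{if }1\le m\le N/2,\\[1ex]
\displaystyle\min\left\{N,\ \frac{N-m}{\eps^2N}+\frac1\eps\right\}&\text{if }N/2<m\le N,
\end{cases}
\]
where the second expression is $N$ when $\eps=0$.

\begin{theorem}[Upper bound]\label{thm:upper}
There is a randomized algorithm that is given $n\ge2$, $\eps\in[0,1/2]$ and the independent set oracle of a graph $G=([n],E)$, and outputs an $\eps$-approximation of $m=|E|$ with probability at least $0.9$. If $m\ge1$, it makes $O(Q(n,m,\eps))$ queries in expectation.
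\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n\ge2$ and $\eps\in[0,1/2]$. Suppose that an algorithm using the independent set oracle outputs an $\eps$-approximation of $|E|$ with probability at least $2/3$ on every graph $([n],E)$. Then for every $m\in[N]$ there is a graph with exactly $m$ edges on which it makes $\Omega(Q(n,m,\eps))$ queries in expectation.
\end{theorem}

The hidden constants are absolute. For $m\le N/2$ the complexity passes through up to five regimes as $\eps$ decreases:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
accuracy&number of queries\\\hline
$\sqrt{n/m}\le\eps$&$\Theta\big(n/(\eps^2\sqrt m)\big)$\\
$m^{-1/4}\le\eps\le\sqrt{n/m}$&$\Theta(\sqrt m)$\\
$m^{-1/2}\le\eps\le m^{-1/4}$&$\Theta(1/\eps^2)$\\
$1/\min\{m,n\}\le\eps\le m^{-1/2}$&$\Theta\big(m\log(2/(\eps^2m))\big)$\\
$\eps\le1/\min\{m,n\}$&$\Theta\big(m\log(2\min\{m,n^2/m\})\big)$
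\end{tabular}
\end{center}
For constant $\eps$ the answer is $\Theta(\min\{\sqrt m,n/\sqrt m\})$, with no logarithmic factor. When $m\le n$, accuracy $m^{-1/4}$ is no more expensive than accuracy $1/2$. The worst case over $m$ is $\Theta(\min\{n^2,\sqrt n/\eps+1/\eps^2\})$.

Our lower bound $\Omega(Q_2)$ holds even for arbitrary subset queries on the $N$ pairs of vertices. So when $\eps\le m^{-1/4}$, such queries (which include the bipartite independent set queries of~\cite{BHRRS20}) save at most a constant factor. The same proof shows that determining the number $d\le N/2$ of defectives among $N$ items takes $\Omega(d\log(2\min\{d,N/d\}))$ queries at constant error, which closes the group testing gap mentioned above.

Taking a median of independent runs reduces the error probability in Theorem~\ref{thm:upper} to $\delta$ at the price of a factor $O(\log(1/\delta))$. We do not determine the optimal dependence on $\delta$.

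\subsection{Overview of techniques}

\subsubsection{Lower bound}

In each of our hard instances, the oracle can be simulated by reading single bits of a hidden random set whose size is either $s$ or $s+t$. Adaptivity is useless for reading such a set, so it is enough to bound the \emph{number} of bits read.

For $Q_1$ we follow the plan of~\cite{CLW20}: hide a few vertices of very large degree behind a subgraph that spoils large queries. As in~\cite{AHL26}, this subgraph is a clique on about $\sqrt m$ random vertices. A query then inspects only $O(n/\sqrt m)$ new vertices on average. To get the factor $1/\eps^2$, we plant high-degree vertices in both distributions and let their numbers differ by a factor of $1+\Theta(\eps)$.

The logarithm in $Q_2$ is more delicate. A counting argument shows that after $o(m\log K)$ queries, many pairs lie in no query that was reported to be edge-free. This is not enough by itself, since the other answers might pin down how many of these pairs are edges. We use two-round exposure. The simulator is given all but an $\eta$ fraction of the edges, and it reads a query in full only if the query misses the known edges. A double counting argument shows that such queries cover few of the surviving pairs. Many pairs are therefore never read, and the number of edges among them remains uncertain.

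\subsubsection{Upper bound}

Two random experiments from~\cite{BHRRS20} reduce the number of edges. One colors the vertices with $k$ colors and keeps the monochromatic edges. The other keeps the subgraph induced by a random set of density about $1/\sqrt m$. A second moment computation shows that $O(n/(\eps^2\sqrt m))$ repetitions of the second experiment suffice for every graph. (The same computation is used in~\cite{AHL26} for edges between low-degree vertices.) In particular, we do not need the classification of vertices by degree on which~\cite{CLW20} is built.

What remains is to count the surviving edges. Finding them costs a factor of $\log n$ per edge. Our main tool avoids this. For a set that spans $x\ge1$ edges it returns an \emph{unbiased} estimate of $x$, with variance at most $2^{3-\ell}x$, after $O(\ell x)$ expected queries. It first finds a proper coloring with $O(\sqrt x)$ colors, in the spirit of Angluin and Chen~\cite{AC08}. It then splits each pair of color classes at random, as Cheng~\cite{C11} does in group testing, and abandons a branch whose edges have failed to separate for a while. Abandoning branches at a fixed time would introduce a bias. We use a random time and reweight, a standard device in Monte Carlo simulation (see~\cite{RG15}). The variance stays small because $x\ge2$ edges survive a random split together with probability at most $1/x$.

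Finally, to find the scale of $m$ we try guesses from both ends of the range at once, as in~\cite{AHL26}.

\section{Preliminaries}

Logarithms are in base $2$, and boldface letters denote random objects. We write $e(S)$ for the number of edges with both ends in $S$.

\begin{definition}[Independent set oracle]
A query to the independent set oracle of $G=([n],E)$ is a set $S\subseteq[n]$. The answer says whether $e(S)=0$.
\end{definition}

With $n$ and $\eps$ fixed, we regard $K$, $Q_1$, $Q_2$ and $Q_+=Q_1+Q_2$ as functions of a real number $m\in[1,n^2]$.

\begin{fact}\label{fact:Q}
For $m,m'\in[1,n^2]$ and $\lambda=\max\{m/m',m'/m\}$:
\begin{enumerate}
\item $1\le\min\{\sqrt m,n/\sqrt m\}\le Q_1(m)\le\sqrt m$;
\item $\min\{m,\eps^{-2}\}\le Q_2(m)\le2\min\{n^2,\eps^{-2}\}$;
\item $Q_+(m')\le\lambda^2Q_+(m)$.
\end{enumerate}
\end{fact}
\begin{proof}
The first item is immediate. The second follows from $\min\{K,1\}\le\log(1+K)\le2K$. For the third, use $Q_1(m')\le\sqrt\lambda\,Q_1(m)$, $K(m')\le\lambda K(m)$ and $\log(1+\lambda K)\le\lambda\log(1+K)$.
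\end{proof}

\subsection{Binary search between two independent sets}

If $A$ and $B$ are disjoint independent sets, then for $A'\subseteq A$ and $B'\subseteq B$ the query $A'\cup B'$ tells whether an edge joins $A'$ to $B'$. This gives the following standard lemma.

\begin{lemma}\label{lem:binary}
Let $A,B$ be disjoint independent sets joined by $x\ge1$ edges. These edges can be found deterministically with $O(x\log(2|A||B|/x))$ queries.
\end{lemma}
\begin{proof}
Form a binary tree of pairs $(A',B')$ rooted at $(A,B)$ by halving $A'$ until it is a singleton and then halving $B'$. Its depth is at most $D=\lceil\log|A|\rceil+\lceil\log|B|\rceil$. Explore the nodes that contain an edge, spending at most two queries on each. There are at most $\sum_{j=0}^D\min\{2^j,x\}\le x(3+\log(4|A||B|/x))$ such nodes.
\end{proof}

\section{Upper bound}

One query detects the empty graph, so we assume $m\ge1$. Most of this section is devoted to the next theorem. The improvement for $m>N/2$ is added in Section~\ref{sec:dense}.

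\begin{theorem}\label{thm:general}
There is an algorithm that, given $n$, $\eps\in[0,1/2]$ and the oracle of a graph with $m\ge1$ edges, makes $O(Q_+(m))$ expected queries and outputs an $\eps$-approximation of $m$ with probability at least $0.97$.
\end{theorem}

\subsection{Reduction to estimation with advice}

\begin{lemma}[Finding advice]\label{lem:rough}
There is an algorithm that makes $O(\min\{\sqrt m,n/\sqrt m\})$ expected queries and outputs $\mb\in[1,n^2]$ such that $\bLam=\max\{\mb/m,m/\mb\}$ satisfies $\E[\bLam^2]=O(1)$.
\end{lemma}

\begin{lemma}[Using advice]\label{lem:advice}
For every constant $\lambda_0\ge1$ there is an algorithm that is given $\mb\in[1,n^2]$ and always makes $O(Q_+(\mb))$ queries. If $m/\lambda_0\le\mb\le\lambda_0m$, it outputs an $\eps$-approximation of $m$ with probability at least $0.98$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Lemmas~\ref{lem:rough} and~\ref{lem:advice}]
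By Markov's inequality there is a constant $\lambda_0$ with $\Pr[\bLam>\lambda_0]\le0.01$. Run the first algorithm and pass its output to the second. The result is correct with probability at least $0.97$. By Fact~\ref{fact:Q}, the expected cost is $O(Q_1(m))+O(\E[\bLam^2]\,Q_+(m))=O(Q_+(m))$.
\end{proof}

\subsection{Unbiased counting and two experiments}

We rely on two counting procedures, which are constructed in Section~\ref{sec:count}.

\begin{lemma}[Unbiased counting]\label{lem:count}
There is a procedure $\Count(S,\ell)$, for $S\subseteq[n]$ and an integer $\ell\ge3$, whose output is nonnegative and has mean $e(S)$ and variance at most $2^{3-\ell}e(S)$. It makes one query, followed by $O(\ell\cdot e(S))$ further queries in expectation.
\end{lemma}

\begin{lemma}[Exact counting]\label{lem:exact}
There is a procedure that computes $m$ with $O(m\log(n^2/m))$ expected queries.
\end{lemma}

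Each of the following experiments draws some sets, runs $\Count(\cdot,3)$ independently on each, and returns the sum $\bY$ of the outputs.
\begin{itemize}
\item $\Color(k)$ gives every vertex an independent uniform color from $[k]$ and uses the $k$ color classes.
\item $\Sample(r,p)$ draws $r$ sets, placing every vertex in every set independently with probability $p$.
\end{itemize}

\begin{lemma}\label{lem:experiments}
For $\Color(k)$ we have $\E\bY=m/k$ and $\Var\,\bY\le2\E\bY$. For $\Sample(r,p)$ we have $\E\bY=rp^2m$ and $\Var\,\bY\le2(1+np)\E\bY$. Each experiment makes one query per set, and $O(\E\bY)$ further queries in expectation.
\end{lemma}
\begin{proof}
Let $\bX$ be the sum of $e(S)$ over the sets drawn. Given the sets, $\bY$ has mean $\bX$ and variance at most $\bX$, and the further queries number $O(\bX)$ in expectation. Hence $\E\bY=\E\bX$ and $\Var\,\bY\le\Var\,\bX+\E\bX$.

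In $\Color(k)$ each edge is monochromatic with probability $1/k$, and these events are pairwise independent. So $\Var\,\bX\le\E\bX=m/k$. In $\Sample(r,p)$ a given set contains an edge with probability $p^2$ and two adjacent edges with probability $p^3$, while disjoint edges are independent. So $\E\bX=rp^2m$ and
\[
\Var\,\bX\le r\Big(p^2m+p^3\sum_v\deg(v)^2\Big)\le rp^2m(1+2np).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:advice}}

Let $C=3600\lambda_0$ and $\overline K=K(\mb)$, and suppose that $m/\lambda_0\le\mb\le\lambda_0m$. We compute an estimate $\widehat m$ with $O(Q_+(\mb))$ expected queries such that
\begin{equation}\label{eq:goal}
\E\,\widehat m=m\qquad\text{and}\qquad\Var\,\widehat m\le\frac{4\lambda_0}C\max\{\eps^2m^2,1\}=\frac{\max\{\eps^2m^2,1\}}{900}.
\end{equation}
There are four cases, and the algorithm can tell which one applies.

\medskip\noindent\textbf{Case 1: $\eps^2\mb\ge C$ and $\eps^2\mb>n$.}
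Run $\Sample(r,p)$ with $p=1/\sqrt{\mb}$ and $r=\lceil Cn/(\eps^2\sqrt{\mb})\rceil$, and let $\widehat m=\bY/(rp^2)$. As $np\ge1$, the variance is at most $4mn/(rp)\le4\eps^2m\mb/C$. The expected cost is $O(r)=O(Q_1(\mb))$.

\medskip\noindent\textbf{Case 2: $C\le\eps^2\mb\le n$.}
Run $\Color(k)$ with $k=\lfloor\min\{\sqrt{\mb},\eps^2\mb/C\}\rfloor\ge1$, and let $\widehat m=k\bY$. The variance is at most $2km\le2\eps^2m\mb/C$. The expected cost is $O(k+m/k)=O(\sqrt{\mb}+\eps^{-2})$, and in this case $Q_1(\mb)=\sqrt{\mb}$ and $Q_2(\mb)\ge\eps^{-2}$.

\medskip\noindent\textbf{Case 3: $\eps^2\mb<C$ and $\overline K=n^2/\mb$.}
Compute $\widehat m=m$ by Lemma~\ref{lem:exact}. The expected cost is $O(m\log(n^2/m))=O(Q_2(\mb))$.

\medskip\noindent\textbf{Case 4: $\eps^2\mb<C$ and $\overline K<n^2/\mb$.}
Now $1/\overline K=\max\{\eps^2\mb,1/\mb\}\le C$. Let $\widehat m=\Count([n],\ell)$ with $\ell=3+\lceil\log(1+C\overline K)\rceil$. The variance is at most $m/(C\overline K)\le(\lambda_0/C)\max\{\eps^2m^2,1\}$. Since $\overline K\ge1/C$, we have $\ell=O(\log(1+\overline K))$, and the expected cost is $O(Q_2(\mb))$.

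\medskip
So \eqref{eq:goal} holds in all cases. By Chebyshev's inequality, $|\widehat m-m|\le\max\{\eps m,1\}/3$ with probability at least $0.99$. We output the integer nearest to $\widehat m$. If $|\widehat m-m|<1/2$, this integer is $m$. Otherwise the bound just stated forces $\eps m>1$, and rounding at most doubles the error, which stays below $\eps m$.

Finally, abort and output $0$ once the number of queries exceeds a large constant times $Q_+(\mb)$. This bounds the cost for every $\mb$. When the advice is good, Markov's inequality shows that it adds at most $0.01$ to the error probability.\qed

\subsection{Proof of Lemma~\ref{lem:rough}}

\begin{figure}[t]
\begin{framed}
\noindent Subroutine $\Guess$

\smallskip\noindent\textbf{Input:} The oracle of a graph on $[n]$ with $m\ge1$ edges.\\
\textbf{Output:} A number in $[1,n^2]$.

\smallskip\noindent In round $k$, an experiment is stopped if it needs more than $2k$ queries. Its verdict is ``small'' if it finishes with $\bY\le k$, and ``large'' otherwise.
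\begin{enumerate}
\item For $k=1,2,4,\ldots$, as long as $k^2\le n$:
\begin{enumerate}
\item Let $g=k^2$ and run $\Color(k)$. If the verdict is ``small,'' return $g$.
\item Let $g=n^2/k^2$ and run $\Sample(k,k/n)$. If the verdict is ``large,'' return $g$.
\end{enumerate}
\item Return $n$.
\end{enumerate}
\end{framed}
\caption{The subroutine $\Guess$.}\label{fig:guess}
\end{figure}

Consider the subroutine in Figure~\ref{fig:guess}. By Lemma~\ref{lem:experiments}, in both steps the experiment (if it were not stopped) uses $k$ sets and satisfies $\E\bY=km/g$ and $\Var\,\bY\le4k\,\E\bY$. We claim that
\begin{equation}\label{eq:verdict}
\Pr[\text{``large''}]=O(m/g)\qquad\text{and}\qquad\Pr[\text{``small''}]\le16g/m.
\end{equation}
The first bound is Markov's inequality, applied to $\bY$ and to the number of further queries. The second is trivial if $m<2g$. Otherwise $\E\bY\ge2k$, and Chebyshev's inequality gives $\Pr[\bY\le k]\le16k/\E\bY=16g/m$.

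Let $\sigma=\min\{\sqrt m,n/\sqrt m\}\ge1$. Round $k$ costs at most $4k$ queries. The subroutine continues past it only if (a) says ``large'' and (b) says ``small,'' which has probability $O(\sigma^2/k^2)$ by \eqref{eq:verdict}. Summing over powers of two, the expected cost is $\sum_kO(k\min\{1,\sigma^2/k^2\})=O(\sigma)$.

Next, fix $\lambda\ge1$. An output larger than $\lambda m$ can arise in two ways.
\begin{itemize}
\item Step (b) says ``large'' for some $g>\lambda m$. By \eqref{eq:verdict} and a geometric sum, this has probability $O(1/\lambda)$.
\item The output comes from step (a) or step 2, and so is at most $n$. Let $g_0$ be the largest power of $4$ that is at most $\lambda m$. Then step (a) was run with $g_0$ and said ``large,'' which has probability $O(m/g_0)=O(1/\lambda)$.
\end{itemize}
An output smaller than $m/\lambda$ is handled symmetrically. Either step (a) says ``small'' for some $g<m/\lambda$, or the output is at least $n$ and step (b) said ``small'' for the least $g_0=n^2/4^j$ that is at least $m/\lambda$. Both events have probability $O(1/\lambda)$.

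Let $\mb$ be the median of five independent runs of $\Guess$. If $\bLam>\lambda$, then at least three runs are off by more than a factor of $\lambda$. Thus $\Pr[\bLam>\lambda]=O(\lambda^{-3})$, and $\E[\bLam^2]=O(1)$.\qed

\subsection{Dense graphs and the proof of Theorem~\ref{thm:upper}}\label{sec:dense}

Let $\mu=1-m/N$. The procedure $\Dense$ queries only pairs of vertices and remembers the answers, so it makes at most $N$ queries. If $\eps=0$, it queries all pairs. Otherwise let $b=\lceil20/\eps\rceil$. The procedure draws $b$ independent uniform pairs and counts the number $\bZ$ of non-edges among them. It then draws $b(\bZ+1)$ fresh pairs and outputs $N$ times the fraction of them that are edges.

Its expected cost is $O(\min\{N,\mu/\eps^2+1/\eps\})$. If $\mu=0$ it is exact. Otherwise the binomial identity $\E[1/(\bZ+1)]=(1-(1-\mu)^{b+1})/((b+1)\mu)$ shows that the fraction has mean squared error at most $\E[\mu/(b(\bZ+1))]\le1/b^2$. So with probability at least $0.99$ the output is within $\eps N/2$ of $m$, and this is an $\eps$-approximation when $m>N/2$.

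The final algorithm queries six independent uniform pairs. If all are edges it runs $\Dense$, and otherwise it runs the algorithm of Theorem~\ref{thm:general}.

If $m\le N/2$, then $\Dense$ is run with probability $(m/N)^6\le1/64$, so the error probability is at most $0.03+1/64$. Its contribution to the expected cost is $O((m/N)\min\{N,\eps^{-2}\})=O(\min\{m,\eps^{-2}\})=O(Q_2)$.

If $m>N/2$, both branches are correct with probability at least $0.97$. The algorithm of Theorem~\ref{thm:general} is run with probability at most $6\mu$, and it costs $O(Q_+(m))=O(\min\{N,\eps^{-2}\})$ because $m>n^2/8$. The total expected cost is therefore $O(Q(n,m,\eps))$.\qed

\section{Counting edges without finding them}\label{sec:count}

Lemmas~\ref{lem:count} and~\ref{lem:exact} follow from the next two lemmas.

\begin{lemma}\label{lem:coloring}
Given $S$ with $x=e(S)\ge1$, one can partition $S$ into independent sets, every two of which are joined by an edge, using $O(x)$ expected queries.
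\end{lemma}

\begin{lemma}\label{lem:pair}
Let $A,B$ be disjoint independent sets joined by $x\ge1$ edges, and let $\ell\ge3$ be an integer. The output of $\CountPair(A,B,\ell)$ in Figure~\ref{fig:pair} is at least $1$, has mean $x$, and has variance at most $2^{3-\ell}(x-1)$. The expected number of queries is at most $4(\ell+2)(2x-1)$.
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:count} and~\ref{lem:exact} assuming Lemmas~\ref{lem:coloring} and~\ref{lem:pair}]
$\Count(S,\ell)$ queries $S$ and returns $0$ if it is independent. Otherwise it applies Lemma~\ref{lem:coloring}, runs $\CountPair$ independently on every pair of classes, and returns the sum. Each edge joins exactly one pair of classes. Given the partition, the means, variances and costs add up to the bounds in Lemma~\ref{lem:count}.

For Lemma~\ref{lem:exact}, partition $[n]$ and apply Lemma~\ref{lem:binary} to every pair $\{A,B\}$ of classes. If this pair is joined by $x_{AB}$ edges, concavity of the logarithm gives
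\[
\sum_{\{A,B\}}x_{AB}\log\frac{2|A||B|}{x_{AB}}\le m\log\frac{2\sum_{\{A,B\}}|A||B|}m\le m\log\frac{n^2}m.
\]
This also covers the $O(m)$ cost of the partition, since $n^2/m\ge2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coloring}}

Split $S$ in two by tossing a fair coin for each vertex, query both parts, and recurse on every part that is not independent. An edge stays inside a part for $j$ levels with probability $2^{-j}$. So the expected number of non-independent parts at level $j$ is at most $\min\{2^j,x2^{-j}\}$, and the sum over $j$ is at most $4\sqrt x$. In expectation we thus make $O(\sqrt x)$ queries and obtain a partition into $O(\sqrt x)$ independent pieces.

Now process the nonempty pieces one at a time. Add each piece to the first existing class whose union with it is independent, and start a new class if there is none. Every two classes are joined by an edge, so the number $k$ of classes always satisfies $\binom k2\le x$, and hence $k\le2\sqrt x$. Each piece costs at most $2\sqrt x$ queries, for an expected total of $O(x)$.\qed

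\subsection{Proof of Lemma~\ref{lem:pair}}

\begin{figure}[t]
\begin{framed}
\noindent Subroutine $\CountPair(A,B,\ell)$

\smallskip\noindent\textbf{Input:} Disjoint independent sets $A,B$ joined by at least one edge, and an integer $\ell\ge3$.\\
\textbf{Output:} An estimate of the number of edges between $A$ and $B$.
\begin{enumerate}
\item Draw a positive integer $\btau$ with $\Pr[\btau\ge i]=p_i$, where $p_i=\min\{1,(2/3)^{i-\ell}\}$.
\item For $i=1,\ldots,\btau$:
\begin{enumerate}
\item Split $A=A_0\cup A_1$ and $B=B_0\cup B_1$ by tossing a fair coin for each vertex. Query the four sets $A_u\cup B_v$, and call $(A_u,B_v)$ \emph{active} if it is joined by an edge.
\item If exactly one pair is active, replace $(A,B)$ with it and continue.
\item Otherwise run $\CountPair$ independently on each active pair, let $\bZ$ be the sum of the outputs, and return $1+(\bZ-1)/p_i$.
\end{enumerate}
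\item Return $1$.
\end{enumerate}
\end{framed}
\caption{The subroutine $\CountPair$.}\label{fig:pair}
\end{figure}

Put $\gamma=2^{3-\ell}\le1$ and note that $\E\btau=\sum_ip_i=\ell+2$. We use induction on $x$. If $x=1$, step 2(c) is never reached, so the output is $1$ and the expected cost is $4(\ell+2)$.

Let $x\ge2$. Step 2(b) does not change the set of edges between $A$ and $B$. Suppose these edges have $a$ endpoints in $A$ and $b$ endpoints in $B$. Exactly one pair is active if and only if the $a$ endpoints all get the same coin and so do the $b$ endpoints. In every iteration this has probability
\[
\rho=2^{1-a}2^{1-b}\le\frac1{ab}\le\frac1x\le\frac12.
\]
Imagine running the loop without the limit $\btau$. Let $\bI$ be the iteration in which step 2(c) is reached, and let $\bZ$ be the sum computed there. Then $\Pr[\bI=i]=\rho^{i-1}(1-\rho)$, and $(\bI,\bZ)$ is independent of $\btau$. The true output is
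\[
\bY=1+\mathbf 1[\btau\ge\bI]\cdot\frac{\bZ-1}{p_{\bI}}.
\]
Condition on all coins up to and including iteration $\bI$. There are at least two active pairs, and their edge counts $x_j$ sum to $x$. By induction, $\bZ\ge2$, its conditional mean is $x$, and its conditional variance is at most $\sum_j\gamma(x_j-1)\le\gamma(x-2)$. Consequently $\bY\ge1$, $\E\bY=x$, and
\[
\E[(\bY-1)^2]\le(1+\theta)\big((x-1)^2+\gamma(x-2)\big),\qquad\text{where }\theta=\E[1/p_{\bI}]-1.
\]
We compute
\[
\theta=\rho^\ell\sum_{j\ge1}\rho^{j-1}(1-\rho)\big((3/2)^j-1\big)=\frac{\rho^\ell}{2-3\rho}\le2x^{-\ell}.
\]
Since $(x-1)^2+\gamma(x-2)\le x^2$, it follows that
\[
\Var\,\bY\le\gamma(x-2)+\theta x^2\le\gamma(x-2)+2x^{2-\ell}\le\gamma(x-1).
\]
The call itself makes at most $4\btau$ queries. By induction the recursive calls make at most $4(\ell+2)\sum_j(2x_j-1)\le4(\ell+2)(2x-2)$ queries in expectation. This gives the bound on the cost.\qed

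\section{Lower bound}

\begin{definition}
A pair $(m,m')$ is \emph{$q$-hard} if there are distributions on graphs with exactly $m$ and exactly $m'$ edges with the following property. For every deterministic algorithm that makes at most $q$ queries on every input, the two distributions of its sequence of answers have total variation distance at most $1/5$. Hardness \emph{for subset queries} is defined in the same way, with hidden subsets of $[N]$ of sizes $m$ and $m'$ as inputs.
\end{definition}

Identify $[N]$ with the set of pairs of vertices. The independent set query $S$ is then the subset query $\binom S2$, so hardness for subset queries implies hardness. The proofs for subset queries below work for any universe size $N$.

In the next three lemmas $c>0$ is a sufficiently small absolute constant and $C_0$ is a sufficiently large one.

\begin{lemma}\label{lem:lb1}
If $m\le N/2$ and $Q_1\ge C_0/\eps^2$, then $(m,m')$ is $cQ_1$-hard for some $m'>(1+4\eps)m$.
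\end{lemma}

\begin{lemma}\label{lem:lb2}
Let $\eps\le1/16$. The following hold for subset queries.
\begin{enumerate}
\item If $4\le m\le N/2$ and $t=\lfloor4\eps m\rfloor+1$, then $(m,m+t)$ is $c\min\{m,\eps^{-2}\}$-hard.
\item If $N\ge8$, $m>N/2$ and $t=\lfloor2\eps m\rfloor+1$, then $(m,m-t)$ is $cQ$-hard.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lb3}
Let $K'=\min\{1/(\eps^2m),m,N/m\}$ and $t=\lfloor4\eps m\rfloor+1$. If $K'\ge C_0$, then $(m,m+t)$ is $\frac18m\log K'$-hard for subset queries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:lb1}--\ref{lem:lb3}]
Let $q^*$ be the largest expected cost of the algorithm on a graph with $m$ edges. Call $m'$ \emph{far} if no number is an $\eps$-approximation of both $m$ and $m'$. Since $\eps\le1/2$, this holds if $m'>(1+4\eps)m$, if $m'<(1-2\eps)m$, or if $m'=0$.

If $m'$ is far and $(m,m')$ is $q$-hard for some $q>0$, then $q^*>q/10$. Indeed, suppose not. Stop the algorithm if it needs more than $q$ queries, and accept if it has output an $\eps$-approximation of $m$. We accept with probability at least $2/3-1/10$ under the first distribution and at most $1/3$ under the second. The gap exceeds $1/5$, and fixing the coins gives a contradiction.

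The pair $(m,0)$ is trivially $\frac12$-hard, so $q^*=\Omega(1)$. This handles the parameters that Lemma~\ref{lem:lb2} excludes, as for them the bounds are $O(1)$. Thus the theorem holds for $m>N/2$, and $q^*=\Omega(\min\{m,\eps^{-2}\})$ for $m\le N/2$.

Let $m\le N/2$. If $Q_1<C_0/\eps^2$, then $Q_1=O(\min\{m,\eps^{-2}\})$, and otherwise Lemma~\ref{lem:lb1} applies. Either way $q^*=\Omega(Q_1)$. Next, $K\le4K'$. If $K'<C_0$, then $Q_2=O(\min\{m,\eps^{-2}\})$, and otherwise Lemma~\ref{lem:lb3} applies. Either way $q^*=\Omega(Q_2)$.
\end{proof}

The group testing bound stated in the introduction follows in the same way from Lemmas~\ref{lem:lb2} and~\ref{lem:lb3} with $\eps=0$. Also, Lemma~\ref{lem:lb1} applied to $\lfloor m/2\rfloor$ and $\eps=1/2$ gives the bound $\Omega(\min\{\sqrt m,n/\sqrt m\})$ for the decision problem of~\cite{CLW20}, namely $|E|\le m/2$ versus $|E|\ge m$.

In the proofs of the three lemmas we fix a deterministic algorithm that makes at most $q$ queries, where $q$ is the claimed bound rounded down. We may assume $q\ge1$.

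\subsection{Reading a hidden set}

A \emph{reader} is a possibly randomized algorithm that accesses a subset $X$ of a universe of size $M$ by adaptively reading bits of its indicator vector, never the same bit twice.

\begin{lemma}\label{lem:reader}
Run a reader on a uniformly random subset of size $s$.
\begin{enumerate}
\item Suppose that it reads nothing after finding $j$ elements of the set, where $1\le j\le s$. Then with probability at least $0.95$ it reads at most $20jM/s$ bits.
\item Let $t\ge1$, $s+t\le3M/4$ and $0\le r<M$. Suppose that it reads more than $r$ bits with probability at most $\beta$. Then its output is within total variation distance
\[
\beta+16t\sqrt{\frac r{(s+t)(M-r)}}
\]
of its output on a uniformly random subset of size $s+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the bits read so far, the unread part of the set is uniform among the subsets of the remaining size. So for any fixed coins, the successive bits read are distributed like the first, second, \ldots\ coordinates of the indicator vector. The $j$th element of a uniform $s$-subset of $[M]$ has mean $j(M+1)/(s+1)\le jM/s$, and Markov's inequality gives the first item.

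For the second item we may take $r$ to be an integer. Let $P_i$ be the law of the first $r$ bits of a uniform $i$-subset, and let $u=M-r$. We show that
\begin{equation}\label{eq:step}
d_{\mathrm{TV}}(P_{i-1},P_i)\le8\sqrt{r/(iu)}\qquad\text{for }1\le i\le3M/4.
\end{equation}
Draw a string from $P_i$, and let $\bZ$ be the number of elements among the last $u$ coordinates. The string has probability $\binom u{\bZ}/\binom Mi$ under $P_i$ and $\binom u{\bZ-1}/\binom M{i-1}$ under $P_{i-1}$. Put $z=(u+1)i/(M+1)$. One minus the likelihood ratio is
\[
1-\frac{\bZ}{u+1-\bZ}\cdot\frac{M+1-i}i=\frac{u+1}{u+1-\bZ}\cdot\frac{z-\bZ}z.
\]
The distance in \eqref{eq:step} is the expectation of the positive part of this quantity. When $\bZ<z$ we have $\bZ\le\frac34(u+1)$, so the distance is at most $4\E|z-\bZ|/z$. The variable $\bZ$ is hypergeometric, with $\E\bZ=iu/M\le z$ and $\Var\,\bZ\le iur/M^2$. Therefore
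\[
\frac{\E|z-\bZ|}z\le\frac{z-\E\bZ}z+\frac{\sqrt{\Var\,\bZ}}{\E\bZ}\le\frac r{M(u+1)}+\sqrt{\frac r{iu}}\le2\sqrt{\frac r{iu}},
\]
which proves \eqref{eq:step}. Since $\sum_{i=s+1}^{s+t}i^{-1/2}\le2t/\sqrt{s+t}$, we get $d_{\mathrm{TV}}(P_s,P_{s+t})\le\Delta$, where $\Delta=16t\sqrt{r/((s+t)u)}$.

Now fix a set $\mathcal E$ of outputs. The probability of reading at most $r$ bits and giving an output in $\mathcal E$ differs by at most $\Delta$ between the two sizes. So the probability of $\mathcal E$ under size $s$ exceeds its probability under size $s+t$ by at most $\beta+\Delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lb1}}

\paragraph{Distributions.}
The hypothesis says that $\eps^2\sqrt m\ge C_0$ and $n\ge C_0\sqrt m$. Set
\[
a=\lfloor\sqrt m\rfloor,\qquad h=\big\lceil\max\{\eps^{-2},4m/n\}\big\rceil,\qquad w=\Big\lfloor\frac m{2h}\Big\rfloor,\qquad t=\lfloor16\eps h\rfloor+1.
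\]
Then $h\le8\sqrt m/C_0$, $m/(4h)\le w\le n/8$ and $t\le17\eps h$. Moreover,
\begin{equation}\label{eq:h}
\eps^2h\le8\max\{1,\eps^2m/n\}=8\sqrt m/Q_1.
\end{equation}
Fix a partition $[n]=V\cup W\cup P$ with $|W|=w$ and $|P|=\lceil2\sqrt m\rceil\le n/8$. Then $M=|V|\ge3n/4$ and $h+t\le3M/4$. Fix a graph on $P$ with exactly $m-\binom a2-hw$ edges. This is possible because the number lies between $0$ and $m\le\binom{|P|}2$.

Draw a uniform $a$-subset $\bA$ of $V$. Independently, draw a uniform subset $\bB$ of $V$ of size $h$ in the first distribution and of size $h+t$ in the second. The two sets may overlap. The graph consists of the fixed graph on $P$, a clique on $\bA$, and all edges between $\bB$ and $W$. These three edge sets are disjoint, so there are exactly $m$ edges in the first distribution and $m'=m+tw>(1+4\eps)m$ in the second.

\paragraph{Simulation.}
To \emph{expose} a vertex of $V$ is to read its bits in $\bA$ and in $\bB$. On a query $S$, expose the unexposed vertices of $S\cap V$ in increasing order, and stop as soon as two of the newly exposed vertices lie in $\bA$. If we stop, then $S$ is not independent. If we do not, all of $S\cap V$ is exposed and the answer is known.

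For fixed $\bB$, this simulation is a reader of $\bA$ that reads nothing after finding $2q\le a$ elements. By Lemma~\ref{lem:reader}(1), with probability at least $0.95$ it exposes at most $r=80qM/\sqrt m\le M/2$ vertices. It is also a randomized reader of $\bB$, with $\bA$ as its coins, whose output is the sequence of answers. By Lemma~\ref{lem:reader}(2) and \eqref{eq:h}, the distance between the two distributions of answers is at most
\[
0.05+16\cdot17\eps h\sqrt{\frac{160q}{h\sqrt m}}=0.05+O\big(\sqrt{q/Q_1}\big)=0.05+O(\sqrt c)\le\frac15.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:lb2}}

In both parts the hidden set $\bX$ is uniform among the subsets of $[N]$ of the prescribed size. Call a query \emph{positive} if it meets $\bX$ and \emph{negative} otherwise. If a query $T$ contains an element already known to lie in $\bX$, we answer without reading. Otherwise we read the unread bits of $T$ until an element of $\bX$ appears or $T$ is exhausted. Each query finds at most one element, and $q\le m$. So when $|\bX|=m$, at most $20qN/m$ bits are read with probability at least $0.95$.

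In the first part, $t\le m/2$, so $m+t\le3N/4$. Apply Lemma~\ref{lem:reader}(2) with $s=m$ and $r=20qN/m\le N/2$. The distance is at most
\[
0.05+\frac{16t\sqrt{40q}}m=0.05+O\big((\eps+1/m)\sqrt q\big)=0.05+O(\sqrt c).
\]

In the second part, view the simulation as a reader of $[N]\setminus\bX$, whose size is $s=N-m$ or $s+t$. Here $t\le N/4$, so $s+t\le3N/4$, and we may take $r=40q\le N/2$. The distance is at most $0.05+16t\sqrt{80q/((s+t)N)}$. This is $0.05+O(\sqrt c)$ provided that $N(s+t)/t^2\ge Q/16$. If $t=1$, that inequality follows from $Q\le N$. If $t\ge2$, then $t\le4\eps N$, and
\[
\frac{N(s+t)}{t^2}\ge\frac s{16\eps^2N}+\frac1{4\eps}\ge\frac Q{16}.
\]
In both parts the distance is at most $1/5$ for small $c$.\qed

\subsection{Proof of Lemma~\ref{lem:lb3}}

Let $\kappa=(K')^{1/4}$, which is large. By the definition of $K'$,
\[
m\ge\kappa^4,\qquad N\ge\kappa^4m,\qquad t\le5\sqrt m/\kappa^2,\qquad q\le\tfrac12m\log\kappa.
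\]
Put $s=\lfloor m/\kappa^2\rfloor$ and $\eta=s/m\le\kappa^{-2}$. Draw a uniform subset $\bX_0$ of $[N]$ of size $m-s$, and then a uniform subset $\bX_1$ of $[N]\setminus\bX_0$ of size $s$ or $s+t$. The hidden set $\bX=\bX_0\cup\bX_1$ is uniform of size $m$ or $m+t$.

The simulator knows $\bX_0$ and is a reader of $\bX_1$, in a universe of size $M=N-m+s$. If a query meets $\bX_0$, it answers without reading. Otherwise it reads all unread bits of the query. Let $\bR$ be the set of elements whose bits are read.

For a set $X$, let $\mathcal T(X)$ be the list of queries that the algorithm makes on $X$. Let $U(X)\supseteq X$ be the set of elements that lie in no negative query of this list. We bound two quantities under the distribution with $|\bX|=m$.

\paragraph{Many elements survive the negative queries.}
There are at most $2^q$ sequences of answers, and each determines a set $U$. A given sequence can occur only if $\bX\subseteq U$, which has probability at most $(|U|/N)^m$. Hence
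\begin{equation}\label{eq:survive}
\Pr\big[|U(\bX)|\le N/\kappa\big]\le2^q\kappa^{-m}\le\kappa^{-m/2}.
\end{equation}

\paragraph{Few of the survivors are read.}
Condition on $\bX=X$, so that $\bX_1$ is a uniform $s$-subset of $X$. An element $y\in U(X)\setminus X$ is read only if some query $T\in\mathcal T(X)$ contains $y$ and misses $\bX_0$. Every query containing $y$ is positive, and $T$ misses $\bX_0$ with probability at most $\eta^{|T\cap X|}$. Thus
\[
\E\big|(\bR\cap U(\bX))\setminus\bX\big|\le\binom Nm^{-1}\sum_{|X|=m}\ \sum_{y\in U(X)\setminus X}\ \sum_{T\in\mathcal T(X):\,y\in T}\eta^{|T\cap X|}.
\]
For a term of this sum, put $X'=X\cup\{y\}$. Adding $y$ changes no answer, so $\mathcal T(X')=\mathcal T(X)$. Also $y\in T\cap X'$ and $|T\cap X'|=|T\cap X|+1\ge2$. The pair $(X',y)$ determines $X$, so the triple sum is at most
\[
\sum_{|X'|=m+1}\ \sum_{T\in\mathcal T(X'):\,|T\cap X'|\ge2}|T\cap X'|\,\eta^{|T\cap X'|-1}\le\binom N{m+1}\cdot2\eta q.
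\]
Here we used $j\eta^{j-1}\le2\eta$ for $j\ge2$ and $\eta\le1/2$. We conclude that
\begin{equation}\label{eq:read}
\E\big|(\bR\cap U(\bX))\setminus\bX\big|\le\frac{2\eta qN}m\le\frac{N\log\kappa}{\kappa^2}.
\end{equation}

\paragraph{Conclusion.}
Let $\beta=\kappa^{-m/2}+4(\log\kappa)/\kappa$. By \eqref{eq:survive}, \eqref{eq:read} and Markov's inequality, with probability at least $1-\beta$ we have
\[
\big|U(\bX)\setminus(\bR\cup\bX)\big|\ge\frac N\kappa-\frac N{4\kappa}-m\ge\frac N{2\kappa}.
\]
These elements belong to the reader's universe and are unread. So except with probability $\beta$, at most $r=M-N/(2\kappa)$ bits are read. We have $r/(M-r)\le2\kappa$ and $m/\kappa^2<s+t\le3M/4$. Apply Lemma~\ref{lem:reader}(2) for each value of $\bX_0$ and average. The distance between the two distributions of answers is at most
\[
\beta+16\cdot\frac{5\sqrt m}{\kappa^2}\sqrt{\frac{2\kappa^3}m}=\beta+80\sqrt{2/\kappa},
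\]
which is at most $1/5$ when $C_0$ is large enough.\qed

\end{document}
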